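\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem*{claim}{Claim}

\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\boundary}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dist}{d_{\mathcal{C}}}
\newcommand{\genus}{\operatorname{g}}

\begin{document}

\title[]{Two bridge discs bound the bridge number of a high distance knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blair, Campisi, Johnson, Taylor and Tomova bounded the bridge number of a
bridge surface of distance at least 3 in terms of the genus of a suitably
placed non-meridional surface in the knot exterior. We prove their
inequality by one outermost arc argument and one count. The proof uses a
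single level surface, with no sweepout or Morse theory, and so needs a
weaker hypothesis. A short addendum improves the resulting bounds on bridge
number from $4g+2$ to $4g-2$ for knots of Seifert genus $g$, from 5 to 3 for
reducing surgeries, and from 6 to 4 for toroidal surgeries.
\end{abstract}
\maketitle

\section{Introduction}

A bridge surface $T$ for a knot $K$ has a bridge number $b(T)$, which counts
the arcs of $K$ on either side of it, and a distance $\dist(T)$, which
records how far the compressing discs on one side are from those on the
other. Blair, Campisi, Johnson, Taylor and Tomova \cite{BCJTT1} discovered
that when $\dist(T)\geq 3$, a non-meridional surface $S$ of small genus in
the exterior of $K$ forces $b(T)$ to be small. We give a simpler proof of
their Main Theorem, which is contained in Theorem~\ref{main} below.

On each side of $T$, choose a bridge disc meeting $S$ as little as possible.
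We show that these two discs together cross at most $-2\chi(S)$ of the arcs
of $S\cap T$. Since the distance is at least 3, every other arc ends at one
of the (at most four) punctures touched by the discs. Counting the arcs
finishes the proof. One further observation improves the constants, and gives:

\begin{theorem}\label{apps}
Let $M$ be a closed, connected, orientable 3-manifold, $K\subset M$ a
non-trivial knot, and $T$ a bridge surface for $(M,K)$ which is not a sphere
with 2 or 4 punctures. Assume $\dist(T)\geq 3$.
\begin{enumerate}
\item When $K$ is null-homologous, with Seifert genus $g(K)$, we have
$b(T)\leq 4g(K)-2$.
\item When $K$ has irreducible exterior and a non-trivial reducible surgery,
we have $b(T)\leq 3$.
\item When $K$ has atoroidal exterior and a non-trivial toroidal surgery, we
have $b(T)\leq 4$, and $b(T)\leq 3$ if the slope is not longitudinal.
\end{enumerate}
\end{theorem}

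The bound corresponding to the first conclusion in
\cite[Theorem 1.1]{BCJTT1} is $4g(K)+2$. The new bound shows, for instance,
that every bridge surface with three or more bridges for a genus one knot
has distance at most 2.

The second conclusion concerns the cabling conjecture \cite{GAS}, which
Hoffman \cite{Hoffman} verified up to bridge number 4 and Grove \cite{Grove}
for bridge number 5. Together with the bound $b(T)\leq 5$ of \cite{BCJTT1},
their work settles the conjecture for knots with a bridge sphere of distance
at least 3; see \cite{BCJTT2}. With our bound, that deduction no longer
needs the cases of four and five bridges. In the third conclusion, 4 and 3
replace the earlier bounds 6 and 5.

\section{Background and Previous Results}\label{background}

Throughout, $K$ is a knot in a compact, connected, orientable 3-manifold
$M$, which may have boundary. We write $\eta(K)$ for a closed regular
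neighborhood of $K$ and $M_K$ for the exterior. A \defn{bridge surface} $T$
divides $M$ into two compressionbodies, each of which meets $K$ in $b=b(T)$
\defn{bridge arcs} that can be simultaneously isotoped into $T$, fixing
their endpoints. The surface $T_K=T\cap M_K$ has $2b$ boundary circles,
called \defn{punctures}. It cuts $M_K$ into two \defn{sides} $V_\up$ and
$V_\down$, and each side meets $\boundary\eta(K)$ in $b$ \defn{bridge annuli}.

A properly embedded arc in a surface is \defn{essential} unless it is
boundary parallel. A circle in $T_K$ is \defn{essential} unless it bounds a
disc or is parallel to a puncture. A \defn{compressing disc} for $T_K$ is a
disc properly embedded in one side and bounded by an essential circle of
$T_K$. The curve complex $\mc{C}(T)$ has a vertex for each isotopy class of
essential circles in $T_K$, and classes that can be realized disjointly are
adjacent. Following Hempel \cite{Hempel}, $\dist(T)$ is the least distance
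in $\mc{C}(T)$ between the boundaries of compressing discs on opposite sides.

A \defn{bridge disc} is a disc $D$, properly embedded in one side, whose
boundary consists of an arc in $T_K$ and a spanning arc of a bridge annulus
$A$. Every bridge annulus has one. The frontier of a small regular
neighborhood of $D\cup A$ in that side is a disc $\widehat{D}$. Its boundary
encloses a twice-punctured disc of $T$, so $\widehat{D}$ is a compressing
disc when $b\geq 2$. We use the distance hypothesis in the following
familiar form.

\begin{lemma}\label{fill}
If $b\geq 2$ and $\dist(T)\geq 3$, no essential arc of $T_K$ misses both a
compressing disc in $V_\up$ and a compressing disc in $V_\down$.
\end{lemma}

\begin{proof}
Such an arc, together with the punctures at its ends, would have a regular
neighborhood $N\subset T_K$ which is a pair of pants missing both discs.
Since $\dist(T)\geq 3$, each frontier circle of $N$ cuts off a disc or a
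collar of a puncture. This disc or collar does not contain $N$, because the
arc is essential. So $T_K$ has at most three punctures, contrary to $b\geq 2$.
\end{proof}

Let $S$ be a compact orientable surface properly embedded in $M_K$. Put
$\boundary_0 S=S\cap\boundary M$ and $\boundary_K S=S\cap\boundary\eta(K)$.
We require $\boundary_K S$ to be a non-empty family of essential curves
whose slope has intersection number $\Delta\geq 1$ with the meridian, and we set
\[
n=|\boundary_K S|\,\Delta,
\]
where $|X|$ is the number of components of $X$. The surface $S$ may be
compressible or disconnected, and $\genus(S)$ is the sum of the genera of
its components. No component is allowed to be a sphere or a disc. This
convention is tacit in \cite{BCJTT1}, where it is needed for the indices of
the pieces of $S$ to be non-negative. It cannot simply be omitted: adding
small spheres to $S$ would make the right side of \eqref{maineq} below
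arbitrarily negative.

Hartshorn \cite{Hartshorn} bounded the distance of a Heegaard surface using
the genus of an essential surface, and Bachman and Schleimer \cite{BS} did
the same for bridge surfaces by counting saddles in a sweepout. The proof in
\cite{BCJTT1}, whose applications also appear in \cite{BCJTT2}, is a saddle
count as well. It follows every arc of intersection through an interval of
levels, bounds the number of arcs that change by assigning indices to the
pieces of a decomposition of $S$, and compares the unchanged arcs with discs
that appear beyond the two ends of the interval. None of these steps occurs
in our proof of Theorem~\ref{main}.

The tool that replaces them, surgery along an outermost disc, is classical.
Its closest use known to us is in bounding subsurface projections of the
disc complex, by Li \cite{Li} and by Masur and Schleimer \cite{MS}. See
especially Johnson's version in \cite{Johnson}, where an outermost subdisc
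of one disc supplies a boundary arc missing another disc. What we add is
that one bridge disc serves all the disc components of $S$ cut along $T$ on
its side, and that two such arcs for each component are exactly what the
Euler characteristic requires.

\section{Theorems and Proofs}

Call a surface in $M_K$ \defn{essential} if it is incompressible and
boundary incompressible. For these surfaces we will obtain the following
bound, which improves the $\max(5,4g+2)$ of \cite[Corollary 3.1]{BCJTT1}.

\begin{corollary}\label{cor}
Let $M$, $K$ and $T$ be as in Theorem~\ref{apps}. If some connected,
orientable, essential surface of genus $g$ in $M_K$ has non-empty boundary
of non-meridional slope, then $b(T)\leq\max(3,4g)$.
\end{corollary}

The Main Theorem concerns the position of $S$, and does not ask that $S$ be
essential. Suppose that $S$ is transverse to $T$ and that $\boundary S$
meets each puncture minimally, that is, in $n$ points. Then $S\cap T$
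consists of circles and exactly $bn$ arcs, which we call \defn{edges}. The
punctures cut $\boundary_K S$ into spanning arcs of the bridge annuli, which
we call \defn{corners}. We say that $S$ \defn{meets $T$ essentially} if, in
addition, every edge is essential in both $S$ and $T_K$, and no circle of
$S\cap T$ bounds a disc in $S$.

In \cite[Theorem 3.2]{BCJTT1} the hypothesis is that a sweepout by copies of
$T$ has a \emph{maximally essential interval} for $S$. There the punctures
of every level meet $\boundary S$ minimally, and part of the definition is
that each regular level in the interval meets $S$ only in arcs and circles
essential in both surfaces. Thus $S$ meets any one of those levels
essentially, and the level has the same bridge number and distance as $T$.
So the next theorem contains theirs.

\begin{theorem}[Main Theorem]\label{main}
If $\dist(T)\geq 3$ and $S$ meets $T$ essentially, then
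$(b-4)n\leq -2\chi(S)$. Equivalently,
\begin{equation}\label{maineq}
(b(T)-4)\Delta\leq
\frac{4\genus(S)-4|S|+2|\boundary_0 S|}{|\boundary_K S|}+2.
\end{equation}
\end{theorem}

\begin{proof}
Since $\chi(S)\leq 0$, we may assume $b\geq 2$. Let $V$ be either side and
put $F=S\cap V$. Among the bridge discs in $V$ that are transverse to $F$
and disjoint from the corners, choose $D$ to minimize $|D\cap F|$.

\begin{claim}
Every disc component $P$ of $F$ has at least two edges that miss $D$.
\end{claim}

The curve $\boundary P$ is neither a circle of $S\cap T$ nor a component of
$\boundary S$, so it alternates between edges and corners. It has at least
two edges, since a lone edge would be inessential in $S$. This proves the
Claim if $P$ misses $D$.

Suppose $P$ meets $D$. There are no circles in $P\cap D$, since exchanging a
subdisc of $D$ for an innermost subdisc of $P$ would reduce $|D\cap F|$. So
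the arcs of $P\cap D$ cut off at least two outermost subdiscs of $P$. Let
$E$ be one of them. The arc $E\cap D$ has its ends in $T_K$, and divides $D$
into a disc $D_1$ containing the spanning arc of $\boundary D$ and a disc
$D_0$ missing the bridge annuli. If $E$ contains no corner, then $E\cup D_1$
is a bridge disc. If $E$ contains exactly one corner, then $E\cup D_0$ is a
bridge disc. In either case, pushing $E$ slightly off $P$ gives a bridge
disc that misses the corners and meets $F$ in fewer components than $D$
does, which is impossible. So $E$ contains two consecutive corners, and the
edge between them misses $D$. Two different outermost subdiscs give two
different edges, and the Claim follows.

\medskip

Each edge lies in just one component of $F$. As $F$ has no sphere
components, it has at least $\chi(F)$ disc components. Therefore $D$ meets
at most $bn-2\chi(F)$ edges. Apply this to $F_\up=S\cap V_\up$ and
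$F_\down=S\cap V_\down$, obtaining bridge discs $D_\up$ and $D_\down$.
Because $\chi(S)=\chi(F_\up)+\chi(F_\down)-bn$, the number of edges meeting
$D_\up\cup D_\down$ is at most
\begin{equation}\label{count}
\big(bn-2\chi(F_\up)\big)+\big(bn-2\chi(F_\down)\big)=-2\chi(S).
\end{equation}
At most $4n$ edges have an end on the bridge annulus of $D_\up$ or of
$D_\down$. An edge of neither kind would miss $\widehat{D}_\up$ and
$\widehat{D}_\down$, contrary to Lemma~\ref{fill}. Hence
\[
bn\leq -2\chi(S)+4n.
\]
To get \eqref{maineq}, substitute
$\chi(S)=2|S|-2\genus(S)-|\boundary_0 S|-|\boundary_K S|$ and divide by
$|\boundary_K S|$.
\end{proof}

The Main Theorem is now proved. The rest of the paper improves the constant
and derives the applications.

\begin{addendum}\label{add}
Under the hypotheses of Theorem~\ref{main}, $(b-2)n\leq -2\chi(S)$. If
moreover $n=1$ and $b\geq 3$, then $b\leq -2\chi(S)$.
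\end{addendum}

\begin{proof}
We may assume $b\geq 3$. Keep $V$, $F$ and $D$ as above, and let $A$ be the
bridge annulus of $D$. We first show that an edge $\kappa$ which misses $D$
and has at most one end on $A$ misses some compressing disc in $V$.

If $\kappa$ has no end on $A$, use $\widehat{D}$. Otherwise collapse
$\eta(K)$ to $K$, so that $D$ contains a bridge arc $\tau$ and $\kappa$ runs
from an end of $\tau$ to an end $r$ of a second bridge arc on the same side.
Let $B$ be a bridge disc for a third. Shrinking $D$ towards the point
$D\cap\kappa$ and then drawing it along $\kappa$ gives an ambient isotopy of
the compressionbody which fixes every bridge arc except $\tau$ and carries
$D\cup\kappa$ into a neighborhood of $r$ disjoint from $B$. The inverse
isotopy carries $B$ to a disc $B'$ missing $D\cup\kappa$, and in particular
missing $\tau$. So $B'$ is again a bridge disc for the third arc, and
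$\widehat{B'}$ misses $\kappa$.

At most $n$ edges have both ends on $A$. By the Claim, then, at most
$bn-2\chi(F)+n$ edges meet every compressing disc in $V$. By
Lemma~\ref{fill}, each edge has this property for at least one of the two
sides. Adding as in \eqref{count} gives $bn\leq -2\chi(S)+2n$.

If $n=1$, an edge with both ends on $A$ closes up with the only corner in
$A$ to form a whole component of $\boundary F$. Disc components of $F$ have
at least two edges, so this edge is not among those supplied by the Claim.
The term $2n$ can therefore be dropped.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $S$ be the surface, and assume $b\geq 3$. We arrange for $S$ to meet $T$
essentially by the standard argument of Gabai \cite[Lemma 4.4]{Gabai}, as
adapted to bridge surfaces in \cite[Section 5]{BS}.

Remove from $M_K$ thin neighborhoods of spines of the two compressionbodies,
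chosen to meet each bridge arc once, so that what is left is a product
$T_K\times[0,1]$. Position $S$ so that $\boundary S$ meets the punctures of
every level minimally, the height on $S$ is Morse with distinct critical
values, and $S$ meets the removed neighborhoods in small discs. Among these
discs is a bridge disc at each corner. Call a regular level \defn{low} if
some component of its intersection with $S$ is the intersection of the level
with a compressing disc or bridge disc below it. Define \defn{high}
similarly. Level 0 is low and level 1 is high.

Suppose every regular level is low or high. Then some low level and some
high level are separated by at most one critical value. Since $S$ is
two-sided, its intersections with these levels can be isotoped apart in
$T_K$: at a saddle, push them to opposite sides of the singular level set.
We obtain disjoint discs on opposite sides of $T_K$, each a compressing disc
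or a bridge disc. Replace each bridge disc $D$ by $\widehat{D}$. The
resulting compressing discs are disjoint, contrary to $\dist(T)\geq 3$,
unless we began with two bridge discs sharing a puncture. In that case their
arcs form, in $T$, an arc through three punctures or a circle through two.
There are at least six punctures, so two of the others can be joined in the
complement of this arc or circle. This contradicts Lemma~\ref{fill}.

So we may take $T_K$ to be a regular level which is neither low nor high. If
a circle of $S\cap T$ bounds a disc in $T_K$, choose an innermost such disc
$E'$. Its boundary also bounds a disc $E\subset S$. Replace $E$ by $E'$ and
push it off $T$. This deletes components of $S\cap T$, and changes neither
$\boundary S$ nor the topological type of $S$. The new surface is essential,
since a compressing or boundary compressing disc for it could be slid off
$E'$ and then made disjoint from $E$ by innermost disc exchanges. Repeat
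until no such circle remains.

If a circle of $S\cap T$ now bounded a disc in $S$, an innermost one would
bound a compressing disc for $T_K$. (It cannot be parallel to a puncture,
for the boundaries of two discs on the same side cannot cross exactly once,
and a bridge disc would do so.) The level would then be low or high. So
there is no such circle. Likewise no edge is inessential in $S$, since an
outermost one would cut off a bridge disc. Finally, no edge is inessential
in $T_K$, since an outermost one would cut off a boundary compressing disc
for $S$.

Thus $S$ meets $T$ essentially. It is not a disc, since it contains
essential arcs. Addendum~\ref{add} gives
\begin{equation}\label{bound}
(b-2)\Delta\leq\frac{4g-4}{|\boundary S|}+2.
\end{equation}
For $g=0$ the right side is less than 2, so $b\leq 3$. For $g\geq 1$ it is
at most $4g-2$, so $b\leq 4g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apps}]
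All three conclusions hold when $b\leq 2$, so assume $b\geq 3$. In case (1),
let $S$ be a Seifert surface of least genus. In cases (2) and (3), choose a
reducing sphere or an incompressible torus, respectively, meeting the
surgery solid torus in as few meridian discs as possible, and let $S$ be its
intersection with $M_K$. The hypothesis on $M_K$ ensures that $S$ has
boundary. In every case $S$ is incompressible by minimality. A connected,
orientable, incompressible surface with boundary on a torus can be boundary
compressible only if it is an annulus. This could happen only in case (2),
where irreducibility would make the annulus boundary parallel, and the
sphere would bound a ball. So $S$ is essential, and by the preceding proof
we may assume that it meets $T$ essentially.

In case (1) we have $n=1$, and Addendum~\ref{add} gives
$b\leq -2\chi(S)=4g(K)-2$. In case (2), Corollary~\ref{cor} gives $b\leq 3$.
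In case (3), inequality \eqref{bound} reads $(b-2)\Delta\leq 2$. Hence
$b\leq 4$, and $b\leq 3$ when $\Delta\geq 2$.
\end{proof}

\end{document}
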